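\documentclass[12pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\EU}{\mathrm{EU}}
\newcommand{\BPU}{\mathrm{BPU}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\BN}{\mathrm{BN}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\hGr}{\widehat{\mathrm{Gr}}}
\newcommand{\GBr}{\mathrm{GBr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}

\begin{document}

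\title{A short proof of the fibration theorem\\ behind the generalized Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ershov's theorem that the stabilized matrix
Grassmannian $\hGr_k$ is the homotopy fiber of a map $\BU(k)\to\BN_k^\times$.
The proof consists of four explicit $\U(k)$-equivariant maps which connect
the space of $k$-frames with the operator group $\N_k^\times$.
It also closes a gap in the original argument. We end with the consequences
for embeddings of algebra bundles and for the generalized Brauer group.
\end{abstract}

\tableofcontents

\subsection*{Introduction}

This note concerns the main theorem of A.V.~Ershov's paper \cite{Brauer},
which links bundles of matrix algebras to a certain group of operators.
We first recall what it says.

Let $H$ be an infinite-dimensional separable complex Hilbert space, and write
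$M_k=M_k(\CC)$. The algebra $\N_k$ consists of the operators $1\otimes b+K$ on
$\CC^k\otimes H$ with $b$ bounded and $K$ compact. Its invertible elements form
a group $\N_k^\times$, taken with the norm topology. An orthogonal projection
$P$ of rank one in $H$ gives a homomorphism
$$
\rho\colon \U(k)\to\N_k^\times,\qquad \rho(g)=g\otimes P+1\otimes(1-P).
$$
Next, fix $l>1$ prime to $k$. The unital embeddings of the fibers of
$\End(\xi_k^{univ})$ into $M_{kl^n}$ form, as $n\to\infty$, a bundle
$\Fr_k\to\hGr_k\to\BU(k)$. Theorem~43 of \cite{Brauer} asserts that this
sequence continues to a fibration
\begin{equation}\label{main}
\hGr_k\longrightarrow\BU(k)\stackrel{\mathrm{B}\rho}{\longrightarrow}\BN_k^\times .
\end{equation}
In the definition of the generalized Brauer group, (\ref{main}) takes the place
of the classical fibration $\CC P^\infty\to\BU(k)\to\BPU(k)$.

The argument in \cite{Brauer} passes through the Calkin algebra, several
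classifying spaces and their localizations, and a series of homotopy commutative
diagrams. One of these diagrams, Lemma~41, is not justified. Its proof divides
$\PU(kl^n)$ by $\PU(k)$ and $\PU(l^n)$ acting on opposite sides and takes the
result for the matrix Grassmannian, where they act on the same side. Ershov has
since shown that the two quotients can have different cohomology
(\cite{Add}, Theorem~4.3). He compares them by $K$-theory up to dimension
$2\min\{k,l^n\}$ (\cite{Add}, Proposition~7.1), but this range stays bounded
when $k$ is fixed.

We work with $\U(k)$-spaces and pass to classifying spaces only in the last step.
There are two ideas. First, frames make sense in a Hilbert space of any
dimension, and in infinite dimension their space is equivalent to $\N_k^\times$.
Second, $\U(k)$ acts on a homomorphism $M_k\to M_k\otimes M_m$ through the source
and through the target, and the two actions cancel when homomorphisms are
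composed. The first action defines $\hGr_k$ and the second corresponds to $\rho$,
so this cancellation supplies the missing comparison. Besides textbook facts we
use only the theorems of Kuiper and Palais, both of which are also used in
\cite{Brauer}. The proof needs no Calkin algebra, Bott periodicity, localization
or theory of floating bundles, and no homotopy group has to be known.

The observation that coprime amplification does not change the low homotopy
groups of frames is taken from \cite{Brauer}; we reprove it in
Lemma~\ref{stable}. Composition of frames is used for another purpose in
\cite{Aut}. The closest proof known to us is that of Theorem~4.1 in \cite{Emb},
which gives a similar fibration for a different group,
$\mathrm{Aut}(M_k\otimes M_{l^\infty})$. It also applies the Borel construction
to a telescope of frame spaces, and it uses the same standard formula for local
sections as Lemma~\ref{orbit}.

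\section{Spaces of frames}

In this section we place the spaces of matrix frames and the group
$\N_k^\times$ in a single family and show that its homotopy groups stabilize.
Direct limits of spaces are understood as mapping telescopes.

\subsection{Basic definitions}

Let $V\neq0$ be a separable Hilbert space of finite or infinite dimension.
Let $\GL(V)$ be the group of bounded invertible operators with the norm topology,
and $\G(V)$ the subgroup of those $u$ for which $u-1$ is compact.
We need the following classical results.

\begin{itemize}
\item[(K)] $\GL(H)$ is contractible \cite{Kuiper}.
\item[(P)] If $V\subset V'$ is a closed subspace, then extension by the identity
$\G(V)\to\G(V')$ is an isomorphism on $\pi_i$ for $i<2\dim V$.
\end{itemize}
In finite dimensions (P) follows from $\U(n+1)/\U(n)=S^{2n+1}$. The general case
reduces to this by Palais' theorem \cite{Palais} that
$\varinjlim\GL_n(\CC)\to\G(\ell^2)$ is a homotopy equivalence.
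In particular, all the groups $\G(V)$ are path connected.

\begin{definition}
For $a\in M_k$ let $\iota(a)$ be the operator $a\otimes1$ on $\CC^k\otimes V$,
and put $\Ad(u)x=uxu^{-1}$. The {\it space of frames} is the set of homomorphisms
$$
\Fr(V):=\{\Ad(u)\circ\iota\mid u\in\G(\CC^k\otimes V)\}
$$
with the norm topology and the base point $\iota$.
\end{definition}

This space is path connected. By the Noether--Skolem theorem, $\Fr(\CC^m)$
consists of all unital homomorphisms $M_k\to M_k\otimes M_m$, so it is the space
$\Fr_{k,m}$ of \cite{Brauer}.

\begin{lemma}\label{orbit}
The formula $u\mapsto\Ad(u)\circ\iota$ defines principal bundles
$$
\G(V)\to\G(\CC^k\otimes V)\to\Fr(V),\qquad\quad
\GL(H)\to\N_k^\times\to\Fr(H).
$$
Hence, by {\rm(K)}, the map $\N_k^\times\to\Fr(H)$ is a weak equivalence.
\end{lemma}

\begin{proof}
If $u=1\otimes b+K$ is invertible, then $b$ is Fredholm and $k\ind b=0$.
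After changing $b$ by an operator of finite rank we may assume it invertible, and
then $u(1\otimes b)^{-1}\in\G(\CC^k\otimes H)$. So the $\N_k^\times$-orbit of
$\iota$ is exactly $\Fr(H)$. The operators commuting with $\iota(M_k)$ are those
of the form $1\otimes b$, which gives the two stabilizers.

It remains to find a section near $\iota$. With $e_{ij}$ the matrix units, put
$s(\varphi)=\sum_i\varphi(e_{i1})\iota(e_{1i})$. Then $s(\varphi)-1$ is compact,
$\varphi(a)s(\varphi)=s(\varphi)\iota(a)$, and $s(\iota)=1$. Thus $s(\varphi)$ is
invertible for $\varphi$ near $\iota$, and $s$ is a local section of both maps.
\end{proof}

\subsection{Stability}

Frames can be enlarged in two ways. For $V\subset V'$ there is the
{\it extension} $\Fr(V)\to\Fr(V')$, $\varphi\mapsto\varphi\oplus\iota$.
For $r\geq1$ there is the {\it amplification}
$\Fr(V)\to\Fr(V\otimes\CC^r)$, which sends $\varphi$ to
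$a\mapsto\varphi(a)\otimes1$.

\begin{lemma}\label{stable}
Extensions, and amplifications with $(k,r)=1$, are isomorphisms on $\pi_i$ for
$i<2\dim V$.
\end{lemma}

\begin{proof}
In this range (P) identifies $\pi_i\G(W)$ with $A_i:=\pi_i\G(V)$ for every
$W\supset V$; we regard $W$ as the first summand of $W^{\oplus n}$.
The diagonal map $\G(W)\to\G(W^{\oplus n})$ induces multiplication by $n$ on
$A_i$. Indeed, it is the pointwise product of the $n$ block inclusions, and these
are homotopic, being conjugate under the connected group $\U(n)$.
Therefore, for $1\leq i<2\dim V$, the first bundle of Lemma~\ref{orbit} gives an
exact sequence
$$
0\to A_i/kA_i\to\pi_i\Fr(W)\to\{x\in A_{i-1}\mid kx=0\}\to0 .
$$
Extension and amplification are covered by the bundle maps $u\mapsto u\oplus1$
and $u\mapsto u\otimes1$. These act on the outer terms as multiplication by $1$
and by $r$, respectively. The outer terms are annihilated by $k$, so both
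multiplications are bijective, and the five lemma applies.
\end{proof}

\subsection{Matrix Grassmannians}\label{grass}

For a $\U(k)$-space $Y$ let $Y_h:=\EU(k)\times_{\U(k)}Y$ be the associated bundle
over $\BU(k)$, i.e.\ the Borel construction. Write $R_m$ for the space
$\Fr(\CC^m)$ with the action through the source,
$$
g\cdot\psi=\psi\circ\Ad(g^{-1}).
$$

The matrix Grassmannian $\Gr_{k,m}$ is the space of unital $*$-subalgebras of
$M_{km}$ isomorphic to $M_k$. In \cite{Brauer}, $\hGr_{k,m}$ is defined as the
homotopy pull-back of $\Gr_{k,m}\to\BPU(k)\leftarrow\BU(k)$, where the first map
classifies the tautological bundle.

This pull-back is $(R_m)_h$. Indeed, the $*$-homomorphisms form an invariant
subspace $R'_m=\U(km)/\U(m)$ of $R_m=\GL_{km}(\CC)/\GL_m(\CC)$, whose inclusion is
a homotopy equivalence. The map $R_m'\to\Gr_{k,m}$ is the tautological principal
$\PU(k)$-bundle. So its classifying map is equivalent to the bundle
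$\mathrm{EPU}(k)\times_{\PU(k)}R'_m\to\BPU(k)$, which pulls back to $(R'_m)_h$.
Accordingly, for a fixed $l>1$ prime to $k$,
$$
\Fr_k=\varinjlim_n R_{l^n},\qquad
\hGr_k=\varinjlim_n\hGr_{k,l^n}=(\Fr_k)_h,
$$
where the limits are taken over amplifications.

\section{The fibration}

In this section we join the $\U(k)$-space $\Fr_k$ to $\N_k^\times$ by
equivariant maps and deduce the theorem.

\subsection{Composition of frames}

Write $L_m$ for the space $\Fr(\CC^m)$ with the action through the target,
$$
g\cdot\varphi=\Ad(g\otimes1)\circ\varphi .
$$
Composition of homomorphisms gives a map
$$
c\colon R_m\times L_m\to\Fr(\CC^m\otimes\CC^m),\qquad
c(\psi,\varphi)=(\psi\otimes\id_{M_m})\circ\varphi .
$$
The two actions cancel: $c(g\cdot\psi,g\cdot\varphi)=c(\psi,\varphi)$.
Hence the homotopy fiber of $c$,
$$
Z_m:=\{(\psi,\varphi,\gamma)\mid
\gamma\text{ is a path from }\iota\text{ to }c(\psi,\varphi)\},
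$$
carries the action
$g\cdot(\psi,\varphi,\gamma)=(g\cdot\psi,g\cdot\varphi,\gamma)$, and its
projections to $R_m$ and $L_m$ are equivariant.

\begin{lemma}\label{compose}
If $(k,m)=1$, both projections $R_m\leftarrow Z_m\to L_m$ are isomorphisms on
$\pi_i$ for $i<2m-1$.
\end{lemma}

\begin{proof}
The map $\alpha=c(\,\cdot\,,\iota)$ is amplification by $m$. The map
$\beta=c(\iota,\,\cdot\,)$ is the same amplification followed by the interchange
of the two factors $\CC^m$. By Lemma~\ref{stable}, both are isomorphisms on
$\pi_i$ for $i<2m$. So $c_*(x,y)=\alpha_*(x)\,\beta_*(y)$ is surjective in these
degrees. By the homotopy sequence, $Z_m$ is path connected and
$\pi_iZ_m=\ker c_*$ for $1\leq i<2m-1$. This kernel is the graph of a bijection
$\pi_iR_m\to\pi_iL_m$, so it projects isomorphically to each factor.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm}
Let $l>1$ be prime to $k$. The bundle $\hGr_k\to\BU(k)$ is fiber homotopy
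equivalent to the principal $\N_k^\times$-bundle classified by $\mathrm{B}\rho$.
Thus
$$
\hGr_k\longrightarrow\BU(k)\stackrel{\mathrm{B}\rho}{\longrightarrow}\BN_k^\times
$$
is a homotopy fibration extending $\Fr_k\to\hGr_k\to\BU(k)$ to the right.
In particular, $\Fr_k\simeq\N_k^\times$, and the homotopy type of $\hGr_k$ is
independent of $l$.
\end{theorem}

\begin{proof}
Let $g\in\U(k)$ act on $\N_k^\times$ by left multiplication by $\rho(g)$, and on
$Q_m:=\Fr(H\otimes\CC^m)$ by $\chi\mapsto\Ad(\rho(g)\otimes1)\circ\chi$.
For $m=l^n$ consider the maps
\begin{equation}\label{chain}
R_m\longleftarrow Z_m\longrightarrow L_m
\stackrel{e}{\longrightarrow}Q_m\stackrel{q}{\longleftarrow}\N_k^\times .
\end{equation}
Here $q(u)=\Ad(u\otimes1)\circ\iota$, which is visibly equivariant. The map $e$ is
the extension along $\CC^m=PH\otimes\CC^m\subset H\otimes\CC^m$. It is
equivariant because $\rho(g)\otimes1$ equals $g\otimes1$ on
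$\CC^k\otimes PH\otimes\CC^m$ and the identity on the orthogonal complement.

All four maps are isomorphisms on $\pi_i$ for $i<2m-1$. For the first two this is
Lemma~\ref{compose}, and for $e$ it is Lemma~\ref{stable}. The map $q$ is
$\N_k^\times\to\Fr(H)$ followed by amplification by $m$, so it is a weak
equivalence by Lemmas~\ref{orbit} and~\ref{stable}.

Amplification by $l$ maps (\ref{chain}) equivariantly to the same diagram for
$ml$, and all squares commute strictly. On $\N_k^\times$ we take the identity.
On the paths $\gamma$ we insert $1$ in the two new factors of
$\CC^k\otimes(\CC^m\otimes\CC^l)\otimes(\CC^m\otimes\CC^l)$. In the limit we get a
chain of equivariant maps between $\Fr_k$ and $\N_k^\times$, each of which is a
weak equivalence. The Borel construction turns it into a chain of weak
equivalences over $\BU(k)$ between
$$
(\Fr_k)_h=\hGr_k\qquad\text{and}\qquad
(\N_k^\times)_h=\EU(k)\times_\rho\N_k^\times .
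$$
The latter is the pull-back of the universal principal $\N_k^\times$-bundle along
$\mathrm{B}\rho$, that is, the homotopy fiber of $\mathrm{B}\rho$.

Finally, both total spaces have $CW$ homotopy type, since the base and the fibers
do ($\N_k^\times$ is open in a Banach space; see \cite{FP}, Ch.~5). So the chain
yields a homotopy equivalence which commutes with the projections up to homotopy.
By the covering homotopy property we can make it commute strictly, and it is then
a fiber homotopy equivalence (\cite{May}, Ch.~7, \S5).
\end{proof}

\subsection{Application: the generalized Brauer group}

We now derive the consequences for which the theorem is used in \cite{Brauer}.
Let $X$ be a finite $CW$-complex and $k>1$.

\begin{corollary}[\cite{Brauer}, Corollary 45]
Let $\xi$ be a complex vector bundle of rank $k$ over $X$. The
$\N_k^\times$-bundle induced from $\xi$ by $\rho$ is trivial if and only if
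$\End(\xi)$ embeds unitally in $X\times M_{km}$ for some $m$ prime to $k$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm}, the induced bundle is trivial exactly when the classifying
map of $\xi$ lifts to $\hGr_k$. As $X$ is compact, this means that it lifts to
some $(R_{l^n})_h$. Such a lift is the same as an embedding of $\End(\xi)$ in
$X\times M_{kl^n}$. This holds for every $l>1$ prime to $k$, which gives both
implications.
\end{proof}

Put $\hGr=\varinjlim_s\hGr_{k^s}$, $\BU(k^\infty)=\varinjlim_s\BU(k^s)$ and
$\BN_{k^\infty}^\times=\varinjlim_s\BN_{k^s}^\times$. The limits are formed with
the maps $\varphi\mapsto\id_{M_k}\otimes\varphi$ on frames and
$u\mapsto1_k\otimes u$ on groups. Definition~51 of \cite{Brauer} introduces
$\GBr_k(X)$ as the quotient of $[X,\BN_{k^\infty}^\times]$ by the image of
$[X,\BU(k^\infty)]$.

\begin{corollary}\label{limit}
There is a homotopy fibration $\hGr\to\BU(k^\infty)\to\BN_{k^\infty}^\times$.
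Every element of $[X,\BN_{k^\infty}^\times]$, and hence of its quotient
$\GBr_k(X)$, is represented by a locally trivial bundle with structure group
$\N_{k^s}^\times$ for some $s$.
\end{corollary}

\begin{proof}
The maps just described commute with $\rho$, $c$, $e$, $q$ and amplification.
So the chains (\ref{chain}) for the degrees $k^s$ form a strictly commutative
direct system. Homotopy fibrations are preserved by telescopes, because direct
limits of groups are exact. This proves the first statement. The second holds
because a map from $X$ to a telescope can be deformed into a finite stage.
\end{proof}

The same compactness argument, applied to $\varinjlim_n\BN_{n!}^\times$,
represents the elements of the full quotient $\GBr(X)$.

\begin{remark}
To put a group law on $[X,\BN_{k^\infty}^\times]$, the paper \cite{Brauer}
identifies $\BN_{k^\infty}^\times$ with the delooping of the fiber $F$ of
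$\BU_\otimes\to\BU_\otimes[\frac1k]$. This identification is not part of
Theorem~\ref{thm}, and Corollary~\ref{limit} does not depend on a group law.
We have left it out because it is false.

To see this, let $p$ be a prime dividing $k$. By the Atiyah--J\"anich theorem
(\cite{Atiyah}, Appendix), Fredholm operators under composition represent
$K$-theory under addition. So reduction modulo compact operators maps
$\N_{k^\infty}^\times$ homomorphically onto a model of $\BU_\oplus$. This
homomorphism and the $H$-map $F\to\BU_\otimes$ both have fiber $\U[\frac1k]$, which
is acyclic mod $p$. The mod $p$ Pontryagin rings of $\N_{k^\infty}^\times$ and $F$
are therefore those of $\BU_\oplus$ and $\BU_\otimes$. The first is a polynomial
ring. In the second, the generator $x$ of $H_2$ comes from $\CC P^\infty$ by an
$H$-map, so $x^p=0$. Thus the two deloopings are not homotopy equivalent.
\end{remark}

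\end{document}
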